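\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\img}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ph}{\operatorname{ph}}

\begin{document}

\title[Index formulas for Smale invariants]
{Index formulas for Smale invariants of codimension two immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
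For every $n\ge 3$ we express the Smale invariant of an immersion of the
$n$-sphere into $(n+2)$-space as a Dirac index attached to the singular set of
any spin singular Seifert surface, corrected by a characteristic number of
that surface. For $n=4k-1$ we also give formulas for oriented singular Seifert
surfaces in $N$-space, for all $4k+1\le N\le 6k-1$. The case $N=6k-1$ is a
formula of Ekholm and Sz\H ucs, and no larger $N$ is possible.

The same construction yields a complete regular homotopy invariant for
codimension two immersions of arbitrary closed manifolds. In dimensions $8k$
and $8k+1$ we show that the spin condition cannot be omitted. We also answer a
question of Ekholm and Sz\H ucs: their mod $2$ expression vanishes identically.
\end{abstract}

\maketitle

\section{Introduction}
The problem of reading the regular homotopy class of an immersion from its
geometry goes back to Whitney's formula for plane curves~\cite{W}. By Smale's
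theorem~\cite{Sm}, regular homotopy classes of immersions $S^n\to\R^N$, $N>n$,
correspond to the elements of $\pi_n(V_{N,n})$. For $N=n+2$ and $n\ge 3$ this
group is $\pi_n(SO)=KO_{n+1}$. So the Smale invariant $\Omega(f)$ of a
codimension two immersion $f$ is an integer if $n=4k-1$, an element of $\Z_2$
if $n\equiv 0,1\pmod 8$, and zero otherwise.

The integer case has been much studied. Hughes and Melvin~\cite{HM} computed
$\Omega$ for an embedding from a Seifert surface. Ekholm and Sz\H ucs~\cite{ES}
treated all immersions by allowing the Seifert surface to be singular. Their
three formulas use the cusps or the cokernel bundle of a generic map
$M^{4k}\to\R^{6k-1}$, or the triple points and linking numbers of a generic map
$M^{4k}\to\R^{6k}_+$. The method was later applied to homotopy
spheres~\cite{ES3}, to oriented $3$-manifolds in $5$-space \cite{SST,J}, and to
$3$-spheres in $4$-space~\cite{ET}. Recently Tanabe~\cite{T} organized such
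results into a theory of relative Thom polynomials in ordinary cohomology.

To our knowledge no formula of this kind has been found in the $\Z_2$ cases.
Part (a) of our main theorem is a single formula for all dimensions, with the
Seifert surface lying in the same space as the immersion.

\begin{thm}\label{thm1}
Let $n\ge 3$, let $f\colon S^n\to\R^{n+2}$ be an immersion, and let $M^{n+1}$
be a compact oriented manifold with $\partial M=S^n$.
\begin{itemize}
\item[{\rm (a)}]
Suppose that $M$ is spin. If $g\colon M\to\R^{n+2}$ is a generic map whose
restriction $\partial g$ to the boundary is regularly homotopic to $f$, then
\begin{equation}\label{eqa}
\Omega(f)=\alpha(g)-\bar\pi[\hat M]\quad\text{in }KO_{n+1}.
\end{equation}
\item[{\rm (b)}]
Suppose that $n=4k-1$ and $4k+1\le N\le 6k-1$. Write $N=4k+2j-2+\epsilon$ with
$\epsilon\in\{0,1\}$. If $g\colon M\to\R^N$ is a generic map and $\partial g$
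is regularly homotopic to $f$ in $\R^N$, then
\begin{equation}\label{eqb}
a_k(2k-1)!\cdot\Omega(f)=
\bigl\la e(\xi)^\epsilon p_{k-j}(\xi^\perp),[\Sigma(g)]\bigr\ra
-\sum_{i=j}^k\bar p_i\,p_{k-i}[\hat M].
\end{equation}
Here $a_k$ is $2$ for odd $k$ and $1$ for even $k$.
\end{itemize}
\end{thm}

The terms have the following meaning. The closed manifold $\hat M$ is $M$ with
a disk attached. Its tangent and normal Pontryagin classes are $p_i$ and
$\bar p_i$, and $\bar\pi[\hat M]$ is its first normal $KO$-Pontryagin number,
see Section~\ref{basic}.

The manifold $\Sigma(g)$ consists of the pairs $(x,\xi)$, where $x\in M$ and
$\xi$ is a $2j$-plane orthogonal to $dg(T_xM)$; in part (a), $j=1$. These
planes form a bundle $\xi$ over $\Sigma(g)$, see Section~\ref{sing}. In part
(a), $\Sigma(g)$ resolves the singular set of $g$, the total space of $\xi$ is
a spin manifold, and $\alpha(g)$ is the index of a twisted Dirac operator, see
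Section~\ref{spin}.

For $N=6k-1$, Equation~\eqref{eqb} is the Euler number formula of
\cite[Theorem 1]{ES}. The upper bound on $N$ is sharp, see
Remark~\ref{range}. Theorem~\ref{thm1} is proved in Section~\ref{pf1}, together
with the following consequence.

\begin{cor}\label{cor1}
Let $f_0,f_1\colon S^n\to\R^{n+2}$, $n\ge3$, be immersions and let
$H\colon [0,1]\times S^n\to\R^{n+2}$ be a generic homotopy from $f_0$ to $f_1$.
Then $\Omega(f_1)-\Omega(f_0)=\alpha(H)$. In particular, $f_0$ and $f_1$ are
regularly homotopic if and only if $\alpha(H)=0$.
\end{cor}

This criterion extends to all closed source manifolds, with no condition on
dimension, orientability, or normal bundle. For oriented $3$-manifolds,
complete geometric invariants were given in \cite{SST,J}.

\begin{thm}\label{thm2}
Let $V^n$ be a closed manifold and $f_0\colon V\to\R^{n+2}$ an immersion. Let
$f_1$ be an immersion with the same twisted normal Euler class, and let $H$ be
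an adapted homotopy from $f_0$ to $f_1$. Then the class $d(H)\in KO^{-1}(V)$ of
the singular manifold of $H$ lies in $[V,SO]$. The assignment $f_1\mapsto d(H)$
induces a bijection from the set of regular homotopy classes of such immersions
$f_1$ onto $[V,SO]/\Gamma(f_0)$, which takes $f_0$ to zero.
\end{thm}

The group $\Gamma(f_0)$ comes from the rotations of the normal planes of $f_0$.
For this group, for adapted homotopies, and for $d(H)$, see Section~\ref{htpy}.
Theorem~\ref{thm2} is proved in Section~\ref{pf2}.

For $n=8k+1$, Ekholm and Sz\H ucs considered a mod $2$ version of their triple
point formula. They showed that it is either the Smale invariant or zero, and
asked which \cite[Question 1]{ES}. The answer is the second alternative.

\begin{thm}\label{thm3}
Let $k\ge1$ and let $f\colon S^{8k+1}\to\R^{8k+3}$ be an immersion. Let
$g\colon M^{8k+2}\to\R^{12k+3}_+$ be a stable map of a compact manifold with
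$g^{-1}(\partial\R^{12k+3}_+)=\partial M=S^{8k+1}$. Suppose that $\partial g$
is a self-transverse immersion, regularly homotopic to $f$ in $\R^{12k+2}$.
Then
$$
\bar w_{4k+1}^2[\hat M]+t(g)+l(g)+L(\partial g)=0\quad\text{in }\Z_2.
$$
\end{thm}

The notation is recalled, and the theorem proved, in Section~\ref{pf3}. In
Section~\ref{nospin} we show that for $n\equiv0,1\pmod 8$ the spin condition in
Theorem~\ref{thm1}~(a) cannot be omitted, and that $\alpha(g)$ cannot be
replaced by Stiefel--Whitney numbers of $(\Sigma(g),\xi)$.

\section{Constructions and definitions}
This section sets up the objects that occur in Theorems~\ref{thm1}
and~\ref{thm2}. We define them for bundle homomorphisms, since the proofs use
homomorphisms which are not differentials.

\subsection{Notation and basic definitions}\label{basic}
Manifolds and maps are smooth, and vector bundles are real and carry metrics.
We omit pull-backs from the notation. For a closed spin manifold $X^m$ and
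$a\in KO(X)$, the evaluation of $a$ on the fundamental class is
$\la a,[X]\ra\in KO_m$. We put
$$
\bar\pi[X]=\la m-TX,[X]\ra .
$$
This is the number given by the class $\pi^1$ of \cite{ABP} for the normal
bundle. If $\partial M=S^n$, $n\ge 3$, then a spin structure on $M$ extends
uniquely to $\hat M$.

Let $f\colon S^n\to\R^{n+2}$, $n\ge3$, be an immersion. It has a nowhere zero
normal vector field, unique up to homotopy. Extend $df$ by sending the outward
normal of $S^n\subset\R^{n+1}$ to this field. This gives monomorphisms
$\psi_f(x)\colon\R^{n+1}\to\R^{n+2}$, $x\in S^n$. Adding the positive unit
normal of the image extends $\psi_f$ to a map
$\gamma_f\colon S^n\to GL^+_{n+2}(\R)$. The class of $\gamma_f$ in
$\pi_n(SO(n+2))=\pi_n(SO)$ is the Smale invariant.

Write $S^{n+1}=D_+\cup D_-$, where $D_+$ is the standard oriented disk. Let
$\zeta_f$ be the bundle obtained from trivial bundles by identifying
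$(x,v)\in\partial D_-\times\R^{n+2}$ with
$(x,\gamma_f(x)v)\in\partial D_+\times\R^{n+2}$. We identify $\pi_n(SO)$ with
$KO_{n+1}$ by
\begin{equation}\label{om1}
\Omega(f)=\la\zeta_f-(n+2),[S^{n+1}]\ra .
\end{equation}
For $n=4k-1$ we identify this group with $\Z$ by the formula
(see \cite[Lemma 2]{MK})
\begin{equation}\label{om2}
a_k(2k-1)!\cdot\Omega(f)=\la p_k(\zeta_f),[S^{4k}]\ra .
\end{equation}

\subsection{Generic maps and their singular manifolds}\label{sing}
Let $X$ be a compact manifold. Let $\phi\colon E\to F$ be a homomorphism of
bundles over $X$ of ranks $m\ge2$ and $m+c$, where $c\ge1$. Write
$c=2j-2+\epsilon$ with $\epsilon\in\{0,1\}$.

\begin{dfn}
The homomorphism $\phi$ is \emph{generic} if it is injective over $\partial X$
and, as a section of $\Hom(E,F)$, is transverse to each stratum of
homomorphisms of a given rank. A map $g\colon X\to\R^N$ is \emph{generic} if
$dg$ is.
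\end{dfn}

By Thom's transversality theorem, any map that is nonsingular along the
boundary can be approximated by generic maps. We do not require stability.

\begin{dfn}
The \emph{singular manifold} of a generic homomorphism $\phi$ is
$$
\Sigma(\phi)=\{(x,\xi)\in\Gr_{2j}(F)\colon \xi\perp\img\phi_x\},
$$
where $\Gr_{2j}(F)$ is the bundle of unoriented $2j$-planes in $F$. We denote
the projection to $X$ by $\rho$, the tautological bundle by $\xi$, and its
complement in $F$ by $\xi^\perp$. For a generic map $g$ we put
$\Sigma(g)=\Sigma(dg)$.
\end{dfn}

\begin{lma}\label{mfd}
The set $\Sigma=\Sigma(\phi)$ is the transverse zero set of a section of
$\xi\otimes E$ over $\Gr_{2j}(F)$. Hence it is a closed manifold, and
\begin{equation}\label{tang}
T\Sigma\oplus(\xi\otimes E)\cong TX\oplus(\xi\otimes\xi^\perp).
\end{equation}
\end{lma}

\begin{proof}
The section assigns to $(x,\xi)$ the composition of $\phi_x$ with the
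projection to $\xi$. The vertical tangent space of $\Gr_{2j}(F)$ is
$\Hom(\xi^\perp,\xi)$. At a zero, the derivative of the section along this
space is $A\mapsto A\circ\phi_x$. Its image consists of all homomorphisms
$E_x\to\xi$ that vanish on $\ker\phi_x$. Genericity says that the derivative of
$\phi$ induces a surjection $T_xX\to\Hom(\ker\phi_x,\coker\phi_x)$, and $\xi$
is a quotient of $\coker\phi_x$. So the full derivative is onto.
\end{proof}

For any bundle $W$, a local orientation of $\xi$ orients
$\xi\otimes W\cong\xi\oplus\dots\oplus\xi$. The choice of a local basis of $W$
does not matter, since $\xi$ has even rank. Reversing the orientation of $\xi$
multiplies this orientation by $(-1)^{\operatorname{rank}W}$. The ranks of $E$
and $\xi^\perp$ have sum congruent to $\epsilon$ modulo $2$. Thus \eqref{tang}
orients $T\Sigma-TX$ if $\epsilon=0$, and $T\Sigma\oplus\xi-TX$ if
$\epsilon=1$. Let $e(\xi)$ be the Euler class with twisted coefficients. In
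both cases $\rho_*(e(\xi)^\epsilon p_r(\xi^\perp))$ is then an untwisted
cohomology class of degree $4(j+r)$. In particular the first term on the right
of \eqref{eqb} is defined.

\subsection{A spin structure and the index $\alpha$}\label{spin}
Now let $c=1$, so that $\xi$ is a plane bundle, and assume that $E$ and $F$ are
oriented. Let $\Sigma^\circ\subset\Sigma$ be the open set where $\ker\phi$ is a
line. The map $\rho$ embeds $\Sigma^\circ$ with normal bundle
$\Hom(\ker\phi,\xi)$.

A unit vector $v\in\ker\phi_x$ orients $\xi$ as follows. If
$(v,e_2,\dots,e_m)$ is a positive basis of $E_x$, then a positive basis of
$\xi$ followed by $\phi e_2,\dots,\phi e_m$ is to be a positive basis of $F_x$.
Let $R_v$ be the positive quarter turn of $\xi$. Then $A\mapsto R_vA(v)$ is an
isomorphism $\Hom(\ker\phi,\xi)\to\xi$ which does not depend on the sign of
$v$. It gives an isomorphism
\begin{equation}\label{triv}
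T\Sigma\oplus\xi\cong TX\quad\text{over }\Sigma^\circ,
\end{equation}
compatible with the orientation of Section~\ref{sing}.

\begin{lma}\label{spinlma}
The spin structure that \eqref{triv} defines on $T\Sigma\oplus\xi-TX$ over
$\Sigma^\circ$ extends uniquely over $\Sigma$.
\end{lma}

Lemma~\ref{spinlma} is proved in Section~\ref{univ}.

Let $Y$ be the total space of $\xi$, and let $q\colon Y\to X$ be the bundle
projection followed by $\rho$. Then $\dim Y=\dim X$, and $TY-TX$ has a spin
structure by Lemma~\ref{spinlma}. Over $w\in Y$ consider the homomorphism
$$
\R\oplus\det\xi\to\xi,\qquad (t,so)\mapsto tw+sR_ow,
$$
where $o$ is a unit vector of $\det\xi$ and $R_o$ is the corresponding quarter
turn. It is invertible for $w\ne0$. So it defines a compactly supported class
$\kappa\in KO_c(Y)$, whose restriction to the zero section is $\xi-1-\det\xi$.

\begin{dfn}
Put $[\Sigma(\phi)]_{KO}=q_!\kappa\in KO(X,\partial X)$, where $q_!$ is the
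Gysin homomorphism. If $X$ is spin, then so is $Y$, and we put
$$
\alpha(\phi)=\la\kappa,[Y]\ra\in KO_{\dim X}.
$$
For a generic map $g$ we put $\alpha(g)=\alpha(dg)$.
\end{dfn}

Thus $\alpha(\phi)$ depends only on $\Sigma$, on $\xi$, and on the spin
structure of $T\Sigma\oplus\xi$. If $X$ is closed and spin, then
$\alpha(\phi)=\la[\Sigma(\phi)]_{KO},[X]\ra$.

When $E$ and $F$ are not oriented, put $\lambda=\det E\otimes\det F$ and
$\mu=\det(E\otimes\lambda)$. Then
$$
\phi'=(\phi\otimes1_\lambda)\oplus1_\mu\colon
(E\otimes\lambda)\oplus\mu\to(F\otimes\lambda)\oplus\mu
$$
is a generic homomorphism of canonically oriented bundles. It has the same
singular manifold as $\phi$, with plane bundle $\xi\otimes\lambda$. We define
\begin{equation}\label{nonor}
[\Sigma(\phi)]_{KO}=\lambda\cdot[\Sigma(\phi')]_{KO}.
\end{equation}

\subsection{Adapted homotopies}\label{htpy}
Let $f_0,f_1\colon V^n\to\R^{n+2}$ be immersions of a closed manifold, with
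normal bundles $\nu_0$ and $\nu_1$. Both $\det\nu_0$ and $\det\nu_1$ are
identified with $\det TV$. So the normal Euler classes lie in $H^2(V;\Z^w)$,
where $\Z^w$ is the orientation system of $V$. They agree if and only if there
is an isometry $\theta\colon\nu_0\to\nu_1$ compatible with these
identifications. We call such an isometry \emph{admissible}. It determines a
map
$$
\gamma_\theta\colon V\to GL^+_{n+2}(\R),\qquad
\gamma_\theta\circ df_0=df_1,\quad \gamma_\theta|\nu_0=\theta.
$$
For $f_1=f_0$ the classes of these maps form a subgroup $\Gamma(f_0)$ of
$[V,SO]\subset KO^{-1}(V)$. It is a quotient of $H^1(V;\Z^w)$.

\begin{dfn}
Choose an admissible $\theta$, and a section $s$ of $\nu_0$ transverse to the
zero section. A homotopy $H\colon V\times[0,1]\to\R^{n+2}$ from $f_0$ to $f_1$
is \emph{adapted} if $\partial_tH(x,0)=s(x)$, $\partial_tH(x,1)=\theta s(x)$,
and $dH$ is transverse to the rank strata.
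\end{dfn}

Near the two ends the transversality follows from that of $s$. So adapted
homotopies exist for every choice of $\theta$ and $s$.

The singular manifold of $H$ has a copy of $s^{-1}(0)$ as boundary at each end,
and there $\xi$ equals $\nu_0$ and $\nu_1$, respectively. Gluing the ends by
$\theta$ gives a closed manifold over $V\times S^1$, with a plane bundle.

More precisely, let $F_\theta$ be the bundle over $V\times S^1$ obtained from
the trivial bundle over $V\times[0,1]$ by identifying $(x,0,w)$ with
$(x,1,\gamma_\theta(x)w)$. Replace $dH_{(x,t)}$ by $dH_{(x,\tau(t))}$, where
$\tau$ is a monotone self-map of $[0,1]$, constant near each end and equal to
the identity outside a small neighborhood of the ends. The result descends to a
generic homomorphism $\phi_H\colon T(V\times S^1)\to F_\theta$, and
$\Sigma(\phi_H)$ is the glued manifold.

\begin{dfn}
The class $d(H)$ is the component of $[\Sigma(\phi_H)]_{KO}$ in the second
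summand of $KO(V\times S^1)=KO(V)\oplus KO^{-1}(V)$.
\end{dfn}

By Lemma~\ref{spinlma}, the spin structure used here is determined by
\eqref{triv}. Hence $d(H)$ is computed from the germ of $H$ along its singular
set and the restriction of $\theta$ to $s^{-1}(0)$.

\section{Some remarks on the main results}

\subsection{The formulas for spheres}
\begin{rmk}
For $N=6k-1$ the manifold $\Sigma(g)$ is the singular set of $g$ and $\xi$ is
the cokernel bundle of $dg$. The right side of \eqref{eqb} is then
$\la e(\xi),[\Sigma(g)]\ra-\bar p_k[\hat M]$, as in \cite{ES}. For $N=6k-2$ the
first term counts the points where $dg$ has a $2$-dimensional kernel. For
$N=4k+1$ we have $p(\xi^\perp)=(1+e(\xi)^2)^{-1}$ rationally, and \eqref{eqb}
becomes
$$
a_k(2k-1)!\cdot\Omega(f)=
p_k[\hat M]+(-1)^{k-1}\la e(\xi)^{2k-1},[\Sigma(g)]\ra .
$$
For an embedded Seifert surface this is the formula of \cite{HM}.
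\end{rmk}

\begin{rmk}\label{range}
If $N\ge6k$, then $\pi_{4k-1}(V_{N,4k-1})$ is finite. So immersions
$S^{4k-1}\to\R^{4k+1}$ with different Smale invariants become regularly
homotopic in $\R^N$, and the same $g$ serves for both. No formula as in
Theorem~\ref{thm1}~(b) can hold for such $N$.
\end{rmk}

\begin{rmk}
The sphere bundle of $\xi\oplus\R$ is a closed spin manifold containing $Y$.
The number $\alpha(g)$ is the index of its Dirac operator with coefficients in
$\kappa$. For $n\equiv0,1\pmod8$ this is the mod $2$ index of \cite{AS}.
\end{rmk}

\begin{rmk}
For $n\equiv0,1\pmod8$ we treat only Seifert surfaces in $\R^{n+2}$. We do not
obtain a formula in terms of multiple points in these dimensions.
Theorem~\ref{thm3} rules out the one that had been proposed.
\end{rmk}

\subsection{Related constructions}
\begin{rmk}
Resolving a degeneracy locus in a Grassmann bundle is a classical device
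\cite{Po}. Koschorke~\cite{Ko} used bordism classes of singular sets to
classify monomorphisms in the metastable range. Proposition~\ref{closed}~(b)
below is a real form of a known Gysin formula for Schur polynomials, see
\cite{Pr}. It contains the rational Thom polynomial of $\Sigma^2$ \cite{R}, and
Gromov's formula for $p_1$ of a $4$-manifold \cite[p.~65]{G}, which was the
starting point of the Euler number formula in \cite{ES}. The passage from
closed manifolds to Seifert surfaces in cohomology is the subject of \cite{T}.

The main new ingredient is Proposition~\ref{closed}~(a), together with
Lemma~\ref{spinlma}. It is an analogue in $KO$-theory of the Hilbert--Burch
resolution of a codimension two determinantal locus. Other formulas involving
$KO$-characteristic numbers of codimension two submanifolds appear in
\cite{Z,FO}.
\end{rmk}

\section{Singular manifolds over closed manifolds}
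Here we prove Lemma~\ref{spinlma} and compute the classes carried by
$\Sigma(\phi)$.

\subsection{The universal singular manifold}\label{univ}
Let $G=SO(m)\times SO(m+c)$, with standard representations $E$ and $F$. Put
$\cH=\Hom(E,F)$, $\Gr=\Gr_{2j}(F)$, and
$$
Z=\{(h,\xi)\in\cH\times\Gr\colon \xi\perp\img h\}.
$$
Then $Z$ is the total space of the $G$-vector bundle $\Hom(E,\xi^\perp)$ over
$\Gr$, and the projection $Z\to\cH$ is proper.

Let $\phi$ be a generic homomorphism of oriented bundles over $X$, and let
$P\to X$ be the principal $G$-bundle of pairs of positive orthonormal frames.
Then $\phi$ is a $G$-map $P\to\cH$. By Lemma~\ref{mfd} it is transverse to
$Z\to\cH$, and $\Sigma(\phi)=(P\times_\cH Z)/G$. So equivariant bundles and
structures on $Z$ induce bundles and structures on $\Sigma(\phi)$.

\begin{proof}[Proof of Lemma~\ref{spinlma}]
Let $c=1$. The stratum of $X$ where the kernel has dimension $r$ has
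codimension $r(r+1)$. Over it the fibers of $\rho$ have dimension $2(r-1)$. So
its preimage has codimension $r(r-1)$ in $\Sigma$. Therefore
$\Sigma-\Sigma^\circ$ has codimension at least two, and an extension is unique.

For existence, note that by \eqref{tang} the bundle $T\Sigma\oplus\xi-TX$ is
induced by the equivariant virtual bundle
$$
\cV=\xi\otimes W,\qquad W=\R\oplus\xi^\perp-E,
$$
on $Z$. Let $Z^\circ\subset Z$ be the set where $h$ has rank $m-1$. The
construction of \eqref{triv} trivializes $\cV$ equivariantly over $Z^\circ$. It
suffices to extend the resulting equivariant spin structure over $Z$.

Over an orbit $G/K$, an equivariant spin structure is a lift of the isotropy
representation to the spinor group. A lift exists if and only if $w_2$ vanishes
in $H^2(BK;\Z_2)$, and the lifts form a torsor under $\Hom(\pi_0K,\Z_2)$. The
space $Z$ deformation retracts equivariantly to $\Gr=G/K$, where
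$K=SO(m)\times S(O(2)\times O(m-1))$.

For any virtual bundle $W'$ of rank zero we have $w_1(\xi\otimes W')=0$ and
$$
w_2(\xi\otimes W')=w_1(W')^2+w_1(\xi)w_1(W').
$$
Indeed, both sides are additive in $W'$, and they agree when $W'$ is a line
bundle minus $1$; now use the splitting principle. Our $W$ has rank zero and
$w_1(W)=w_1(\xi)$. Hence $w_2(\cV)=0$ in $H^2(BK;\Z_2)$, and $\cV$ has
equivariant spin structures over $Z$.

The space $Z^\circ$ deformation retracts equivariantly to the orbit of partial
isometries of rank $m-1$. The isotropy group $K^\circ\subset K$ of this orbit
is isomorphic to $S(O(2)\times O(m-1))$. Both $K$ and $K^\circ$ have two
components, distinguished by the determinant on $\xi$. So restriction from $Z$
to $Z^\circ$ is a bijection on equivariant spin structures.
\end{proof}

\subsection{An interpolation identity}
Let $b,j\ge1$ and $a=b+j-1$. Let $u_1,\dots,u_a$ and $v_1,\dots,v_b$ be
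indeterminates. For a $j$-element subset $I\subset\{1,\dots,a\}$ put
$$
w_I(u,v)=\prod_{i\in I}
\frac{\prod_{s=1}^b(u_i-v_s)}{\prod_{l\notin I}(u_i-u_l)}.
$$
Put $A(t)=\prod_l(1+tu_l)$ and $B(t)=\prod_s(1+tv_s)$, and write
$A(t)/B(t)=\sum_i q_it^i$.

\begin{lma}\label{alg}
With this notation,
$$
\sum_I w_I(u,v)\prod_{l\notin I}(1+tu_l)=B(t)\sum_{i\ge j}q_it^{i-j}.
$$
In particular, for $j=1$ we have
$\sum_i w_{\{i\}}(u,v)=\sum_l u_l-\sum_s v_s$.
\end{lma}

\begin{proof}
The right side equals $t^{-j}\bigl(A(t)-B(t)\sum_{i<j}q_it^i\bigr)$. So both
sides are polynomials in $t$ of degree at most $b-1$, and it is enough to
compare them at the $b$ points $t=-1/v_s$. There the right side is
$(-v_s)^{j-a}\prod_l(u_l-v_s)$. The left side is the same expression multiplied
by
$$
S=\sum_I\prod_{i\in I}
\frac{\prod_{r\ne s}(u_i-v_r)}{\prod_{l\notin I}(u_i-u_l)}.
$$
The product of $S$ with the Vandermonde determinant of the $u_l$ is a
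polynomial which is alternating in the $u_l$. Hence $S$ is a polynomial. It is
homogeneous of degree zero, so it is constant. Fix $I_0$ and substitute the
$u_l$, $l\notin I_0$, for the $v_r$, $r\neq s$. The term $I=I_0$ becomes $1$
and all other terms vanish. So $S=1$. The last assertion is the case $t=0$.
\end{proof}

\subsection{The classes of the singular manifold}
\begin{prp}\label{closed}
Let $X$ be closed and let $\phi\colon E\to F$ be generic.
\begin{itemize}
\item[{\rm (a)}] If $c=1$, then
$[\Sigma(\phi)]_{KO}=F-E-\det E\otimes\det F$ in $KO(X)$.
\item[{\rm (b)}] If $E$ and $F$ are oriented and $r\ge0$, then
$$
\rho_*\bigl(e(\xi)^\epsilon p_r(\xi^\perp)\bigr)=
\sum_{i=j}^{j+r}p_i(F-E)\,p_{j+r-i}(E)\quad\text{in }H^*(X;\Q).
$$
\end{itemize}
\end{prp}

\begin{proof}
By \eqref{nonor} we may assume that $E$ and $F$ are oriented in (a) as well.
Adding the identity of a trivial line bundle to $\phi$ changes neither
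$\Sigma$, nor $\xi$, nor the orientations, nor \eqref{triv}. So we may also
assume that $m=2b$ is even. Then $F$ has rank $2a+\epsilon$, where $a=b+j-1$.

Let $T$ be a maximal torus of $G$. The weights of $E\otimes\C$ are
$\pm y_1,\dots,\pm y_b$. Those of $F\otimes\C$ are $\pm x_1,\dots,\pm x_a$,
together with $0$ if $\epsilon=1$. The fixed points of $T$ in $\Gr$ are the
sums $\xi_I$ of $j$ of the weight planes of $F$. Orient $\xi_I$ as a complex
space with weights $x_i$, $i\in I$. Then our orientation of $\xi_I\otimes W$ is
the complex orientation of $\xi_I\otimes_\C(W\otimes\C)$. So at $\xi_I$,
\begin{equation}\label{eul}
e(\xi\otimes E)=\prod_{i\in I}\prod_s(x_i^2-y_s^2),\qquad
e(T\Gr)=\prod_{i\in I}\Bigl(x_i^\epsilon\prod_{l\notin I}(x_i^2-x_l^2)\Bigr).
\end{equation}

We use the localization formula \cite{AB}: an equivariant integral over a
closed oriented manifold with isolated fixed points is the sum, over these
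points, of the integrand divided by the Euler class of the tangent space. An
integral over $\Gr$, with twisted coefficients if $\epsilon=1$, is half the
integral over the Grassmannian of oriented planes. There the two points over
$\xi_I$ contribute equally. So the formula applies to $\Gr$, with one term for
each $I$.

\emph{Part} (b). By Lemma~\ref{mfd}, the left side is the characteristic class
of $P$ defined by
$$
\int_{\Gr}e(\xi\otimes E)\,e(\xi)^\epsilon p_r(\xi^\perp)\in H^*(BG;\Q).
$$
The ring $H^*(BG;\Q)$ injects into $H^*(BT;\Q)$. Put $u_l=x_l^2$ and
$v_s=y_s^2$. By \eqref{eul}, the integral is the coefficient of $t^r$ in
$\sum_Iw_I(u,v)\prod_{l\notin I}(1+tu_l)$. Since $q_i=p_i(F-E)$ and
$B(t)=\sum_i p_i(E)t^i$, Lemma~\ref{alg} gives the result.

\emph{Part} (a). We first define the class universally. Recall that
$KO_G$-theory has Thom isomorphisms for equivariantly spin bundles of rank
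divisible by $8$ \cite{A}. Let $Y$ now be the total space of $\xi$ over $Z$.
Embed $Y$ equivariantly in $\cH\times\cR$, as a space over $\cH$, where $\cR$
is a spin representation of $G$ of dimension divisible by $8$. The normal
bundle has rank $\dim\cR$. It is equivariantly spin by the proof of
Lemma~\ref{spinlma}. Multiply $\kappa$ by its Thom class and extend by zero.
The support of the resulting class is proper over $\cH$, so we may apply the
inverse of the Thom isomorphism of $\cR$. This gives
$$
\omega\in KO_G(\cH)=RO(G).
$$
The construction commutes with transverse pull-back. Hence
$[\Sigma(\phi)]_{KO}$ is the virtual bundle associated with $P$ and $\omega$.
It remains to show that $\omega=F-E-1$.

A real virtual representation of $G$ is determined by its character on $T$,
that is, by its Pontryagin character in the completed ring $H^{**}(BT;\Q)$. Put
$\sigma(x)=2\sinh(x/2)$. The restriction of $\ph(\kappa)$ to the zero section
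is $\ph(\xi-1-\det\xi)=\sigma(e(\xi))^2$. Working over $BO(2)$, where the Euler
class is not a rational zero divisor, we see that $\ph(\kappa)$ is the Thom
class of $\xi$ times $\sigma(e(\xi))^2/e(\xi)$. The Riemann--Roch formula
$\ph(q_!\kappa)=q_*\bigl(\hat A(TY-TX)\ph(\kappa)\bigr)$ of \cite{AH}, applied
to the Borel construction, now gives
$$
\ph(\omega)=\int_{\Gr}\frac{\sigma(e(\xi))^2}{e(\xi)}\,
\hat A(\cV)\,e(\xi\otimes E).
$$

Here $j=1$ and $a=b$. Put $u_l=\sigma(x_l)^2$ and $v_s=\sigma(y_s)^2$, and note
the identity $\sigma(x+y)\sigma(x-y)=\sigma(x)^2-\sigma(y)^2$. At the fixed
point $\xi_{\{i\}}$ the bundle $\xi\oplus(\xi\otimes\xi^\perp)$ has complex
weights $x_i$, $x_i$, and $x_i\pm x_l$ for $l\ne i$. The bundle $\xi\otimes E$
has weights $x_i\pm y_s$. So at this point
$$
\hat A(\cV)=\frac{x_i^2}{u_i}\,
\prod_{l\ne i}\frac{x_i^2-x_l^2}{u_i-u_l}\,
\prod_s\frac{u_i-v_s}{x_i^2-y_s^2}.
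$$
By \eqref{eul}, the contribution of the point to the integral is
$w_{\{i\}}(u,v)$. Lemma~\ref{alg} yields
$$
\ph(\omega)=\sum_l(2\cosh x_l-2)-\sum_s(2\cosh y_s-2)=\ph(F-E-1).
$$
Therefore $\omega=F-E-1$ in $RO(G)$.
\end{proof}

The last equation holds in $RO(G)$ itself. This is why a computation with
characters also determines the torsion part of $[\Sigma(\phi)]_{KO}$.

\section{Singular Seifert surfaces and the proof of Theorem~\ref{thm1}}
\label{pf1}

\subsection{Proof of Theorem~\ref{thm1}}
We prove both parts at once, putting $N=n+2$ in case (a). Let $\phi$ be a
generic homomorphism of oriented bundles of ranks $n+1$ and $N$ over a compact
manifold $X^{n+1}$, which is spin in case (a) and oriented in case (b). Put
$$
\Phi(\phi)=\alpha(\phi)\ \text{ in case (a)},\qquad
\Phi(\phi)=\la e(\xi)^\epsilon p_{k-j}(\xi^\perp),[\Sigma(\phi)]\ra
\ \text{ in case (b)}.
$$
For closed $X$, Proposition~\ref{closed} says that $\Phi(\phi)=C(E,F)$, where
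$$
C(E,F)=\la F-E-1,[X]\ra\quad\text{or}\quad
C(E,F)=\sum_{i=j}^k\la p_i(F-E)p_{k-i}(E),[X]\ra,
$$
respectively.

Let $U$ be the space of monomorphisms $\R^{n+1}\to\R^N$. Given
$\psi\colon S^n\to U$, extend it to a generic homomorphism $\tilde\psi$ of
trivial bundles over $D^{n+1}$ and put $\beta(\psi)=\Phi(\tilde\psi)$. Two
extensions fit together to a homomorphism of trivial bundles over $S^{n+1}$,
for which $C=0$. So $\beta(\psi)$ does not depend on the extension. A homotopy
of $\psi$ gives a collar without singular points, and $\Phi$ is additive under
boundary connected sum. Thus $\beta$ is a homomorphism on $\pi_n(U)$.

Identify $TM|S^n$ with $TD^{n+1}|S^n$ by the identity on $TS^n$, matching the
outward normals. Then $dg$ restricts on the boundary to a map
$\psi_g\colon S^n\to U$. The same identification glues $TM$ and $TD^{n+1}$ to
an oriented bundle $E$ over $\hat M=M\cup(-D^{n+1})$. The gluing map of
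$T\hat M$ differs from that of $E$ by reflection of the normal line. Add a
trivial line and reflect it too. The double reflection is a half turn in a
trivial plane bundle, so it is homotopic to the identity. Hence $E$ is stably
isomorphic to $T\hat M$.

Together, $dg$ and $\tilde\psi_g$ form a generic homomorphism $E\to\R^N$ over
$\hat M$. Therefore
\begin{equation}\label{glue}
\Phi(dg)-\beta(\psi_g)=C(E,\R^N)=
\begin{cases}
\bar\pi[\hat M] & \text{in case (a)},\\
\sum_{i=j}^k\bar p_i\,p_{k-i}[\hat M] & \text{in case (b)}.
\end{cases}
\end{equation}

Next we compute $\beta(\psi_f)$, regarding $\psi_f$ as a map into $U$. Over
$S^{n+1}=D_+\cup D_-$ take $E$ trivial and $F=\zeta_f\oplus\R^{N-n-2}$. The
standard inclusion $E\to F$ over $D_-$ equals $\psi_f$ in the trivialization
over $\partial D_+$. Extend it over $D_+$ by $\tilde\psi_f$. All singular
points lie in $D_+$, so $\beta(\psi_f)=C(E,F)$. By \eqref{om1} and \eqref{om2},
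this is $\Omega(f)$ in case (a) and $a_k(2k-1)!\cdot\Omega(f)$ in case (b).

It remains to show that $\beta(\psi_g)=\beta(\psi_f)$. Lifting a regular
homotopy from $\partial g$ to $f$, we deform $\psi_g$ to a map $\psi$ which
equals $df$ on $TS^n$. Up to homotopy, $\psi$ and $\psi_f$ are then given by
two sections of the normal sphere bundle of $f$ in $\R^N$. Its fiber is $S^c$,
where $c=N-n-1\geq 1$. The two sections can be made equal outside a small disk.
Hence $[\psi]-[\psi_f]$ lies in the image of the homomorphism
$\pi_n(S^c)\to\pi_n(U)$ induced by the inclusion of a fiber.

In case (a), $\pi_n(S^1)=0$. In case (b), $\pi_{4k-1}(S^c)$ is finite because
$c<2k$, while $\beta$ takes values in a torsion free group. In both cases
$\beta(\psi_g)=\beta(\psi_f)$, and \eqref{glue} is the required formula.\qed

\subsection{Proof of Corollary~\ref{cor1}}
Attach a disk to $\{0\}\times S^n$ and extend $H$ generically over it. Call the
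restriction to this disk $g_0$ and the whole map $g_1$. Both are generic maps
of disks, and $\partial g_i=f_i$. Since $\bar\pi[S^{n+1}]=0$,
Theorem~\ref{thm1}~(a) gives
$\Omega(f_1)-\Omega(f_0)=\alpha(g_1)-\alpha(g_0)=\alpha(H)$.\qed

\section{Immersions of closed manifolds and the proof of Theorem~\ref{thm2}}
\label{pf2}
Let $H$ be adapted to $\theta$ and $s$. The bundle $F_\theta$ is oriented, so
Proposition~\ref{closed}~(a) gives
$$
[\Sigma(\phi_H)]_{KO}=F_\theta-TV-1-\det TV .
$$
The last three terms are pulled back from $V$, and $F_\theta$ is trivial over
$V\times\{0\}$. Hence $d(H)=F_\theta-(n+2)$. Under the clutching identification
$KO^{-1}(V)=[V,O]$, this says
\begin{equation}\label{dH}
d(H)=[\gamma_\theta]\in[V,SO].
\end{equation}

The rest is a standard application of Hirsch's theorem \cite{Hi}: in positive
codimension, $f\mapsto df$ is a bijection from regular homotopy classes of
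immersions to homotopy classes of monomorphisms. Note that
$[V,GL^+_{n+2}(\R)]=[V,SO]$, because $\dim V=n$.

Any other admissible isometry is $\theta r$, with $r$ an admissible
automorphism of $\nu_0$, and $\gamma_{\theta r}=\gamma_\theta\gamma_r$. So, as
$\theta$ varies, $[\gamma_\theta]$ runs through exactly one coset of
$\Gamma(f_0)$. A regular homotopy of $f_1$ carries $\theta$ along and deforms
$\gamma_\theta$. Thus the map in Theorem~\ref{thm2} is well defined, and it
takes $f_0$ to zero.

Suppose that $f_1$ and $f_2$ give the same coset. Then we can choose admissible
isometries $\theta_1$ and $\theta_2$ with $\gamma_{\theta_1}$ homotopic to
$\gamma_{\theta_2}$. So $df_1=\gamma_{\theta_1}df_0$ and
$df_2=\gamma_{\theta_2}df_0$ are homotopic monomorphisms, and $f_1$ is
regularly homotopic to $f_2$.

Finally, let $\gamma\colon V\to GL^+_{n+2}(\R)$ be any map. The monomorphism
$\gamma\,df_0$ is homotopic to $df_1$ for some immersion $f_1$. Lifting this
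homotopy, we may assume that $\gamma\,df_0=df_1$. Orthogonal projection to
$\nu_1$ followed by polar decomposition deforms $\gamma|\nu_0$ to an admissible
isometry $\theta$. Then $f_1$ has the same normal Euler class as $f_0$, and
$[\gamma]=[\gamma_\theta]$. By \eqref{dH} the map is onto.\qed

\section{Codimension two immersions of spheres\\ of dimensions $8k$ and $8k+1$}
Both results of this section rest on one consequence of Bott periodicity. If
$n\equiv0,1\pmod8$, then composition with the Hopf map $\eta$ is a surjection
$\pi_{n-1}(SO)\to\pi_n(SO)$. Equivalently, $\eta\colon KO_n\to KO_{n+1}$ is
onto.

\subsection{Proof of Theorem~\ref{thm3}}\label{pf3}
Put $m=4k+1$, so that $g\colon M^{2m}\to\R^{3m}_+$. We recall the terms from
\cite[Sections 2 and 9]{ES}; all are taken modulo $2$.
\begin{itemize}
\item $\bar w_m$ is the normal Stiefel--Whitney class, and $t(g)$ is the number
of triple points.
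\item $l(g)$ is a linking number of the image of $g$ with a shifted copy of the
set of singular values. It is zero for immersions.
\item To define $L(\partial g)$, choose a unit normal field $v$ of $\partial g$
along the preimage of the double point manifold. Shift the double point
manifold along the sum of the two values of $v$. Take the linking number of the
result with the image of $\partial g$, and subtract the homology class $[v]$ of
$v$ in the normal sphere bundle.
\end{itemize}
It is shown in \cite[Section 9.2]{ES}, using the triple point formula of
\cite{ES2}, that the sum in Theorem~\ref{thm3} depends on $f$ but not on $M$ or
$g$. So it suffices to find one $g$ for which it vanishes.

With a normal framing, $f$ represents an element of
$\pi^{\rm s}_{8k+3}(S^2)=\pi^{\rm s}_{8k+1}$. This element lies in the image of
the $J$-homomorphism, because the source of $f$ is the standard sphere. Hence
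it is a multiple of $\eta$. The cobordism group of immersions of oriented
$(8k+1)$-manifolds in $\R^{8k+3}$ is $\pi^{\rm s}_{8k+3}(\C P^\infty)$
\cite{We}, and forgetting the framing corresponds to the inclusion
$S^2\subset\C P^\infty$. The $4$-cell of $\C P^\infty$ is attached by $\eta$,
so multiples of $\eta$ map to zero. Thus $f$ bounds an immersion
$M\to\R^{8k+4}_+$.

Compose this immersion with the inclusion into $\R^{3m}_+$. Perturb it to a
self-transverse immersion $g$ which is a product near the boundary, with
$\partial g$ self-transverse. Then $l(g)=0$. The normal bundle of $g$ is the
sum of a plane bundle and a trivial bundle of rank $4k-1>0$. So it has a unit
section $v$, and $\bar w_m(M)=0$. Since $H^m(\hat M;\Z_2)\cong H^m(M;\Z_2)$, we
get $\bar w_m^2[\hat M]=0$.

It remains to show that $L(\partial g)=t(g)$. We use a shifting argument like
the one in \cite[Section 8]{ES}. Let $\Delta$ be the $m$-manifold of unordered
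pairs of distinct points $\{p_1,p_2\}$ with $g(p_1)=g(p_2)$. It is immersed in
$\R^{3m}_+$, and its boundary is the double point manifold of $\partial g$.
Shift $\Delta$ slightly along $v(p_1)+v(p_2)$. The shifted manifold $\Delta'$
leaves the two sheets through $p_1$ and $p_2$. It meets $g(M)$ transversely,
once near each of the three points of $\Delta$ over each triple point, and
nowhere else.

The intersection number of two relative cycles in a half-space is the linking
number of their boundaries. So $\partial\Delta'$ and the image of $\partial g$
have linking number $3t(g)=t(g)$. Moreover $[v]=0$, because $v$ is defined on
all of $S^{2m-1}$ and $H_{m-1}(S^{2m-1};\Z_2)=0$. Hence
$L(\partial g)=t(g)$.\qed

\subsection{The spin condition cannot be omitted}\label{nospin}
Every immersion $S^n\to\R^{n+2}$, $n\ge3$, extends to a generic map of any
given $M$. In the next proposition, $\partial g_0$ and $\partial g_1$ may
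therefore have different Smale invariants.

\begin{prp}\label{sharp}
Let $n\ge8$ and $n\equiv0,1\pmod8$. Let $M^{n+1}$ be compact, connected and
oriented with $\partial M=S^n$, and let $g_0,g_1\colon M\to\R^{n+2}$ be any
generic maps.
\begin{itemize}
\item[{\rm (a)}] Suppose that $w_2(M)$ is nonzero on $\pi_2(M)$, as happens
when $M$ is simply connected and not spin. Then $\Sigma(g_0)$ and $\Sigma(g_1)$
are cobordant over $M$, together with their plane bundles $\xi$ and the spin
structures on $T\Sigma\oplus\xi-TM$.
\item[{\rm (b)}] For every $M$, the pairs $(\Sigma(g_0),\xi)$ and
$(\Sigma(g_1),\xi)$ have the same Stiefel--Whitney numbers.
\end{itemize}
\end{prp}

\begin{proof}
We prove (a) for arbitrary generic homomorphisms
$\phi_0,\phi_1\colon TM\to\R^{n+2}$. Their boundary values define classes in
$\pi_n(SO(n+2))=\Z_2$. If these classes agree, then $\phi_0$ and $\phi_1$ are
homotopic through homomorphisms that are injective over $\partial M$. The
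singular manifold of a generic such homotopy is the required cobordism.

Suppose that the classes differ. We claim that a generator $S^n\to SO$ of
$\pi_n(SO)$ extends over $M$. The obstruction is its image under the coboundary
$KO^{-1}(S^n)\to KO(M,\partial M)$. This image is the pull-back of the
generator of $\widetilde{KO}(S^{n+1})$ by a degree one map
$M/\partial M\to S^{n+1}$. By assumption $M$ contains an embedded $2$-sphere
with nontrivial normal bundle. The degree one map factors through the Thom
space of this bundle, which is $S^{n-1}\cup_\eta e^{n+1}$. The sequence
$$
\widetilde{KO}(S^n)\xrightarrow{\ \eta\ }\widetilde{KO}(S^{n+1})
\longrightarrow\widetilde{KO}(S^{n-1}\cup_\eta e^{n+1})
$$
is exact and its first map is onto. So the obstruction vanishes.

The pair $(SO,SO(n+2))$ is $(n+1)$-connected. Hence there is a map
$\gamma\colon M\to SO(n+2)$ whose restriction to $S^n$ is a generator. Since
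$\gamma$ is an orientation preserving automorphism of the target bundle,
$\gamma\phi_0$ has the same singular manifold as $\phi_0$, with the same
structure. Its boundary class is that of $\phi_1$. So the first case applies.

For (b), choose a small disk in $M$ on which both $g_i$ are nonsingular. After
a homotopy through monomorphisms near this disk, $dg_0$ and $dg_1$ agree on it.
Use the disk to form the connected sum of $M$ with $\C P^2\times S^{n-3}$.
Extend both homomorphisms over the new summand in the same generic way. This
adds the same closed manifold to $\Sigma(g_0)$ and to $\Sigma(g_1)$, as a
disjoint part. Part (a) applies to the connected sum, and Stiefel--Whitney
numbers are additive cobordism invariants.
\end{proof}

Thus, for $M$ as in part (a), no formula can recover $\Omega(\partial g)$ from
$M$ and the cobordism class of the singular manifold with this structure.

\end{document}
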